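# OPTIMAL RATES FOR HITTING TIMES OF INDEPENDENT RANDOM WALKS AT EVERY DENSITY

Claude

*Autonomous unpublished manuscript*

Independent random walks with drift on $\mathbb Z^d$ start from a product Poisson measure of density $\rho$, and $\tau$ is the first time the origin holds more than $L$ particles. For $d\ge3$ and small $\rho$, Asselah and Ferrari proved exponential convergence of $e^{\lambda t}P(\tau>t)$ and of the law conditioned on $\{\tau>t\}$. We prove both at every density and in every dimension. The error is at most of the order $t^{-d/2}e^{-\beta t}$ of the return probability of one walk. When $d\ge3$, we compute the term of this order in the tail of $\tau$, and we show that the rate for the conditioned laws is attained for every $\rho$ and $L$.

**1. Introduction.** Let particles perform independent continuous-time random walks on $\mathbb Z^d$, with a transition function $p$ of finite range and nonzero drift. Write $\eta_t(i)$ for the number of particles at site $i$ at time $t$. The product Poisson measure $\nu_\rho$ is stationary. Fix an integer $L\ge0$, and let $\tau$ be the hitting time of
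$$\mathcal A=\{\eta:\eta(0)>L\}.$$
Put $Z(t)=P_{\nu_\rho}(\tau>t)$. Let $T_t(\mu)$ be the law of $\eta_t$ given $\{\tau>t\}$ when $\eta_0$ has law $\mu$. By the FKG inequality $Z$ is supermultiplicative, so that
$$\lambda=-\lim_{t\to\infty}t^{-1}\log Z(t)\ \text{ exists, and }\ Z(t)\le e^{-\lambda t}.\tag{1.1}$$

Asselah and Castell [3] proved that $\lambda>0$ and constructed quasi-stationary measures. Asselah [2] studied the Cesàro limit of $e^{\lambda t}Z(t)$. Rates of convergence were obtained by Asselah and Ferrari [4]. Let
$$\Phi(z)=\sum_ip(0,i)e^{z\cdot i},\qquad \beta=1-\inf\Phi\in(0,1).$$
Their Propositions 1.1, 1.2 and 1.4 give the convergence of $e^{\lambda t}Z(t)$ and of the conditioned laws, with error $O(e^{-\beta_1t})$. They require that $d\ge3$, that $\beta_1$ be smaller than both $\beta$ and the escape probability of the walk, and that $\rho<\rho_c(\beta_1)$. This threshold makes a loss network subcritical, and it is always less than $1/4$.

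We remove the restrictions on $\rho$ and $d$, and replace $e^{-\beta_1t}$ by
$$m(t)=(1+t)^{-d/2}e^{-\beta t}\quad(t\ge0),\qquad m(t)=1\quad(t<0).$$
Throughout, constants $C$ depend only on $p$, and constants $M$ only on $p$ and $\rho$.

PROPOSITION 1.1. *For all $d\ge1$, $\rho>0$ and $L\ge0$, there is $c\in(0,1]$ such that*
$$|e^{\lambda t}P_{\nu_\rho}(\tau>t)-c|\le M\,m(t)\qquad\text{for all }t\ge0.$$

The second result concerns the Yaglom limit. A star on $P$ or $T_t$ refers to the dual dynamics, with $p^*(i,j)=p(j,i)$.

PROPOSITION 1.2. *For all $d\ge1$, $\rho>0$ and $L\ge0$, $T_t(\nu_\rho)$ converges weakly to a probability measure $\mu_\rho$. If $d\ge4$, then $u_t^*=dT_t(\nu_\rho)/d\nu_\rho$ and $u_t=dT^*_t(\nu_\rho)/d\nu_\rho$ converge in $L^2(\nu_\rho)$ to limits $u^*$ and $u$, and $c=1/\int uu^*d\nu_\rho$.*

Let $h(i)$ be the probability that the walk started at $i$ is ever at $0$, so that $h(0)=1$. Let $h^*$ be its dual, and let $\hat\mu_\rho$ be the product Poisson measure with means $\rho(1-h^*(i))$.

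REMARK 1.3. The $L^2$ convergence is stated in [4] for $d\ge3$, on the ground that $\sum_ih^*(i)^2<\infty$. This series diverges when $d\le3$ (Lemma A.1). For $L=0$ one has $\mu_\rho=\hat\mu_\rho$, which is then singular to $\nu_\rho$ by Kakutani's theorem. The condition $d\ge4$ is therefore needed.

We now allow other initial measures. Write $\eta+i$ for $\eta$ with one more particle at $i$. An *envelope* of a function $g$ is a decreasing function $\hat g$ such that
$$|g|\le\hat g,\qquad |g(\eta+i)-g(\eta)|\le h(i)\hat g(\eta)\quad\text{for all }\eta,i.$$
Let $[g]$ be the infimum of $\|\hat g\|_{L^2(\hat\mu_\rho)}$ over all envelopes. It is finite for bounded local $g$. For $K\ge1$, let $\mathcal D_K$ be the set of nonnegative $g\in L^1(\nu_\rho)$ with
$$0\le g(\eta)-g(\eta+i)\le Kh(i)g(\eta)\quad\text{for all }\eta,i.$$
Define $[\,\cdot\,]_*$ and $\mathcal D_K^*$ by exchanging $h$ and $h^*$. The test functions of [4, Proposition 1.4] lie in some $\mathcal D_K$, and its Gibbs densities lie in some $\mathcal D_K^*$.

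PROPOSITION 1.4. *Let $d\ge1$, $\rho>0$ and $L\ge0$. Let $f$ be a decreasing probability density with respect to $\nu_\rho$, and suppose $[f]_*,[g]<\infty$. Then, for $t'\ge t\ge0$,*
$$\Big|\int g\,dT_t(f\nu_\rho)-\int g\,dT_{t'}(\nu_\rho)\Big|\le M[f]_*[g]\,m(t).\tag{1.2}$$
*If $d\ge4$, there is $M_K$ such that, for all densities $f\in\mathcal D_K^*$ and all $g\in\mathcal D_K$,*
$$\Big|E_{f\nu_\rho}[g(\eta_t)\mid\tau>t]-\int gu^*d\nu_\rho\Big|\le M_K\,m(t)\int g\,d\nu_\rho.\tag{1.3}$$

In the dimensions treated in [4], both the exponent and the power of $t$ are optimal.

PROPOSITION 1.5. *Let $d\ge3$, $\rho>0$ and $L\ge0$.*

(i) *There is $\kappa\ge0$, given by* (6.7), *such that*
$$e^{\lambda t}P_{\nu_\rho}(\tau>t)=c+(\kappa+o(1))\,t^{-d/2}e^{-\beta t}.$$
*Moreover $\kappa>0$ if $L=0$ or if $\rho\le c_0(L+1)$, where $c_0>0$ depends only on $p$.*

(ii) *There are a product Poisson measure $\nu_\alpha$ with bounded density in $\mathcal D_1^*$, and a bounded $g\in\mathcal D_1$, such that*
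$$\lim_{t\to\infty}\frac1{m(t)}\Big(\int g\,dT_t(\nu_\alpha)-\int g\,dT_t(\nu_\rho)\Big)\in(0,\infty).$$

REMARK 1.6. In every dimension, $m(t)$ is the best rate in (1.2) that is uniform in $L$. Indeed, take $g=\mathbf 1\{\eta(0)=0\}$, $f=e^\rho g$ and $t'=t$, and let $L\to\infty$. The left side tends to $e^{-\rho}(e^{\rho p_t(0,0)}-1)\asymp m(t)$, where $p_t$ is the transition kernel of one walk.

We do not determine the exact order for fixed $L$ when $d\le2$, nor whether $\kappa$ can vanish outside the range in (i). The results of [4] are written for the same event $\mathcal A$, but its small-density method adapts to other increasing events. Ours uses the form of $\mathcal A$.

All these results come from one estimate, which involves neither $\rho$ nor $L$. Let $\sigma$ be the last time at which a walk started at $0$ leaves $0$. For two $\sigma$-fields, let $\operatorname{corr}(\mathcal F,\mathcal G)$ be the supremum of the correlations between $X\in L^2(\mathcal F)$ and $Y\in L^2(\mathcal G)$.

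PROPOSITION 1.7. *Condition the stationary system to avoid $\mathcal A$ during any compact time interval. Then, for all $a<b$, the $\sigma$-fields generated by $(\eta_s(0))_{s\le a}$ and $(\eta_s(0))_{s\ge b}$ satisfy*
$$\operatorname{corr}\le P(\sigma\ge b-a).$$

To prove this, we realize the visits to the origin in an auxiliary system with deaths and immigration. A Poincaré inequality shows that these two mechanisms decorrelate at least as fast under the conditioning as without it.

That inequality is proved by the discrete Bochner method of Boudou, Caputo, Dai Pra and Posta [5]. It is a Poisson counterpart of the inequality of Chen and Liu [7] for the Hadamard product of two measures on subsets. Birth and death chains for a single ultra-log-concave measure are studied in [9]. Our hypotheses on the weights come from the theory of Lorentzian polynomials [1, 6]. Following the variance along a thinning process is in the spirit of [8].

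Section 2 fixes notation. Section 3 contains the Poincaré inequality, and Section 4 the proof of Proposition 1.7. Propositions 1.1, 1.2 and 1.4 are proved in Section 5, and Proposition 1.5 in Section 6. Estimates on one walk are in the Appendix.

**2. Notation and assumptions.**

2.1. *One walk and its visits.* As in [4], the walks jump at rate one. The kernel $p$ is translation invariant, irreducible and of finite range, with $p(0,0)=0$ and $\sum_iip(0,i)\neq0$. Let $k$ be the defective density of the duration of an excursion away from $0$, and let $\bar k(u)=\int_u^\infty k$. Then $0<\bar k(0)<1$. Reversing excursions shows that $p^*$ has the same $k$.

The stationary system is a Poisson process of two-sided trajectories $\gamma$ [4, Section 3.1.1]. Those with $\gamma_s=i$ have intensity $\rho$ times the law of a forward $p$-walk and an independent backward $p^*$-walk from $(s,i)$. Let $\Sigma=\{s:\gamma_s=0\}$, and let $Q$ be the intensity of the nonempty sets $\Sigma$. It is invariant under translations and reflections of time. In reflecting we ignore endpoints of intervals, which almost surely play no role.

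2.2. *Renewal intensities.* A *renewal intensity* is a measure on nonempty finite unions $\Sigma$ of bounded intervals $[s,s')$ with the following properties.

- For each $s$, the sets containing $s$ have mass $\rho$, and those meeting $[s,s+1]$ have mass at most $2\rho$.
- Given $s\in\Sigma$, the sets $\Sigma\cap(-\infty,s]$ and $\Sigma\cap[s,\infty)$ are independent.

The measure $Q$ is one. For a Poisson process with such an intensity, let $N_s$ be the number of sets containing $s$. Under $Q$ we have $N_s=\eta_s(0)$. Let $\mathcal F_a$ and $\mathcal G_b$ be generated by the point processes of nonempty traces $\Sigma\cap(-\infty,a]$ and $\Sigma\cap[b,\infty)$, respectively.

A *constraint* $W$ is a finite product of indicators $\mathbf 1\{N\le L_j\text{ on }I_j\}$, with integers $L_j\ge0$ and compact intervals $I_j$. Its *ceiling* is $\ell(s)=\min\{L_j:s\in I_j\}$, with $\min\varnothing=\infty$. We write $E^W$ for the expectation given $\{W=1\}$.

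2.3. *Poisson processes.* Consider a Poisson process of intensity $\Lambda$, and let $D_xX$ be the change in $X$ caused by adding the point $x$. Besides Mecke's formula, we use three facts from [10, Chapters 19 and 20].

- (FKG) Decreasing square-integrable variables are nonnegatively correlated.
- For square-integrable $X$ and $Y$,
$$|\operatorname{Cov}(X,Y)|\le\int\|D_xX\|_2\,\|D_xY\|_2\,\Lambda(dx).\tag{2.1}$$
- If $\Lambda_\theta=\Lambda_0+\theta\Lambda'$, $0\le\theta\le1$, are intensities with $\Lambda'$ a finite signed measure, and $X$ is bounded, then
$$\frac d{d\theta}E_\theta X=\int E_\theta[D_xX]\,\Lambda'(dx).\tag{2.2}$$

**3. A Poincaré inequality.** In this section $S$ is a finite set, and $\nu_\alpha$ is the product Poisson measure on $\mathbb N^S$ with means $\alpha_x>0$.

3.1. *A stable class of weights.* Call a symmetric matrix *hyperbolic* if it has at most one positive eigenvalue. This property passes to limits, to principal submatrices, to $PHP^{\mathsf T}$ for any matrix $P$, and to smaller quadratic forms. If $w^{\mathsf T}Hw>0$, then $H$ is hyperbolic if and only if
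$$a^{\mathsf T}Ha\le\frac{(a^{\mathsf T}Hw)^2}{w^{\mathsf T}Hw}\qquad\text{for all }a.\tag{3.1}$$

Add to $S$ a cemetery $\partial$, with $\eta+\partial=\eta$. Write a configuration as $\eta=x_1+\dots+x_n$. For $f:\mathbb N^S\to(0,\infty)$, put
$$H_f^+(\eta)=\big(f(\eta+x+y)\big)_{x,y\in S\cup\{\partial\}},\qquad H_f^-(\eta)=\Big(f\Big(\sum_{1\le l\le n,\ l\notin\{i,j\}}x_l\Big)\Big)_{0\le i,j\le n}.$$
In $H^-_f$ the index $0$ removes nothing, and any other diagonal entry removes just one particle. Allowing some $x_l=\partial$ only repeats the row and column $0$.

Let $\mathcal K$ be the class of positive decreasing $f$ for which all these matrices are hyperbolic. It contains the positive constants.

A *Poisson step* moves each particle independently to a second finite set, or kills it, according to a substochastic kernel $P$. It then adds an independent product Poisson configuration. If it takes $\nu_\alpha$ to $\nu_{\alpha'}$, its time reversal is again a Poisson step, with kernel $\alpha_xP(x,y)/\alpha'_y$ from $y$ to $x$.

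LEMMA 3.1. *Let $f\in\mathcal K$.*

(i) *If $\eta'$ is obtained from $\eta$ by a Poisson step, then $\tilde f(\eta)=E[f(\eta')\mid\eta]$ is in $\mathcal K$.*

(ii) *If $o\in S$ and $v$ is a positive, decreasing, log-concave sequence, then $\tilde f(\eta)=v(\eta(o))f(\eta)$ is in $\mathcal K$.*

PROOF. In both cases $\tilde f$ is positive and decreasing.

(i) Since $f$ is bounded, we may approximate the Poisson configuration by finitely many independent particles with values in $S\cup\{\partial\}$.

For $H^+$ we use a known Perron–Frobenius argument (see [1, 6, 11]). Let $w$ be a positive probability vector on $S\cup\{\partial\}$, and let $H=\sum_zw_zH_f^+(\eta+z)$. The vector $H_f^+(\eta+z)w$ is the column $z$ of $H$. Hence (3.1) gives
$$a^{\mathsf T}Ha\le\sum_z\frac{w_z}{(Hw)_z}(Ha)_z^2 .$$
Let $D=\operatorname{diag}(w_z/(Hw)_z)$ and $G=D^{1/2}HD^{1/2}$. The inequality says that $G\le G^2$ as quadratic forms. The matrix $G$ has positive entries and fixes the positive vector $D^{-1/2}w$. Its other eigenvalues are therefore less than $1$, hence nonpositive. So $H$ is hyperbolic, and by continuity this holds for every probability vector $w$.

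By iteration, $E[H_f^+(\xi)]$ is hyperbolic whenever $\xi$ is a sum of independent particles. Extend $P$ to a stochastic kernel using $\partial$. Then $H^+_{\tilde f}(\eta)=P\,E[H_f^+(\eta')\mid\eta]\,P^{\mathsf T}$ is hyperbolic.

For $H^-$, let $x_1,\dots,x_n$ be independent with laws $w_1,\dots,w_n$, and let $H=E[H_f^-(x_1+\dots+x_n)]$. This matrix is affine in $w_l$. Its row $l$, including the positive diagonal entry, does not depend on $w_l$. Apply (3.1) with $w$ the $l$th basis vector: the set of $w_l$ for which $H$ is hyperbolic is convex. Starting from point masses and changing one law at a time, we find that $H$ is always hyperbolic. Finally, $H^-_{\tilde f}(\eta)$ is a principal submatrix of such an $H$.

(ii) Let $n=\eta(o)$. Divide $H^+_{\tilde f}(\eta)$ by $v(n)$, and multiply its row and column $o$ by $v(n)/v(n+1)$. We obtain $H_f^+(\eta)$, with the entry $(o,o)$ multiplied by $v(n)v(n+2)/v(n+1)^2\le1$. This matrix is hyperbolic.

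For $H^-$ we may assume $n\ge1$. Let $O$ be the set of labels of the particles at $o$. By symmetry, $H^-_{\tilde f}(\eta)$ preserves two complementary orthogonal spaces: the vectors supported by $O$ with sum zero, and the vectors constant on $O$. The first is nontrivial only if $n\ge2$, and there the matrix acts as the scalar $\tilde f(\eta-o)-\tilde f(\eta-o-o)\le0$.

For the second space, divide the matrix by $v(n)$, and multiply the rows and columns in $O$ by $v(n)/v(n-1)$. We obtain $H_f^-(\eta)$, with each entry in $O\times O$ multiplied by $v(n)/v(n-1)$ or by $v(n)v(n-2)/v(n-1)^2$. Both factors are at most $1$. On vectors constant on $O$, the form is therefore at most that of $H_f^-(\eta)$. $\square$

3.2. *The inequality.* Write $\nabla_x\varphi(\eta)=\varphi(\eta+x)-\varphi(\eta)$.

LEMMA 3.2. *Let $f,g\in\mathcal K$ be such that $\mu=fg\,\nu_\alpha$ is a probability measure. For bounded $\varphi$,*
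$$\operatorname{Var}_\mu(\varphi)\le\mathcal E(\varphi):=\sum_x\alpha_x\int f(\eta+x)g(\eta)\,(\nabla_x\varphi(\eta))^2\,d\nu_\alpha(\eta).$$

PROOF. Set $f=0$ on configurations with more than $n$ particles, and renormalize. It suffices to prove the inequality on the remaining finite space, and then to let $n\to\infty$. Define
$$\mathcal L^+\varphi(\eta)=\sum_x\alpha_x\frac{f(\eta+x)}{f(\eta)}\nabla_x\varphi(\eta),\qquad \mathcal L^-\varphi(\eta)=\sum_x\eta(x)\frac{g(\eta-x)}{g(\eta)}\nabla_x\varphi(\eta-x).$$
We have
$$(\eta(x)+1)\,\nu_\alpha(\eta+x)=\alpha_x\nu_\alpha(\eta).\tag{3.2}$$
Hence $\mathcal L=\mathcal L^+-\mathcal L^-$ is an irreducible Markov generator, reversible for $\mu$, with Dirichlet form $\mathcal E$.

Put $a_x=\nabla_x\varphi(\eta)$ and $r=\nabla_x\nabla_y\varphi(\eta)$. For a function $F$ of $(\eta,x,y)$, let
$$\langle\!\langle F\rangle\!\rangle=\sum_{\eta,x,y}\nu_\alpha(\eta)\,\alpha_x\alpha_y\,f(\eta+x+y)\,g(\eta)\,F(\eta,x,y).$$
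Apply (3.1) to $H_f^+(\eta)$, with $w$ the basis vector $\partial$. This gives, in $L^2(\mu)$,
$$\|\mathcal L^+\varphi\|^2\ge\langle\!\langle a_xa_y\rangle\!\rangle .$$
The truncation does no harm, since configurations with at least $n-1$ particles contribute zero on the right.

Next let $\zeta=\sum_ix_i$ and $b_i=\varphi(\zeta)-\varphi(\zeta-x_i)$. Apply (3.1) to $H_g^-(\zeta)$, with $w$ the basis vector $0$:
$$\frac{\big(\sum_ig(\zeta-x_i)b_i\big)^2}{g(\zeta)}\ge\sum_ig(\zeta-x_i)b_i^2+\sum_{i\ne j}g(\zeta-x_i-x_j)b_ib_j .$$
Integrating against $f\nu_\alpha$ and using (3.2), we get
$$\|\mathcal L^-\varphi\|^2\ge\mathcal E(\varphi)+\langle\!\langle(a_x+r)(a_y+r)\rangle\!\rangle .$$
By (3.2) and the symmetry in $x,y$,
$$\langle\mathcal L^+\varphi,\mathcal L^-\varphi\rangle=\langle\!\langle(a_x+r)a_y\rangle\!\rangle=\langle\!\langle a_x(a_y+r)\rangle\!\rangle .$$
Altogether, $\|\mathcal L\varphi\|^2\ge\mathcal E(\varphi)+\langle\!\langle r^2\rangle\!\rangle\ge\mathcal E(\varphi)$. Every nonzero eigenvalue of $-\mathcal L$ is thus at least $1$. $\square$

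3.3. *Thinning.*

LEMMA 3.3. *Let $\xi$ have law $\nu_\alpha$, and obtain $\xi'$ by keeping each particle independently with probability $q\in(0,1]$. Tilt their joint law by $f(\xi)g(\xi')$, with $f,g\in\mathcal K$. Under the tilted law, $\operatorname{corr}(\xi,\xi')\le\sqrt q$.*

PROOF. Normalize the tilt to have mean one. Let the particles die at rate one until time $T=-\log q$, so that $\xi_0=\xi$ and $\xi_T=\xi'$. Under the original law, put
$$f_s(\eta)=E[f(\xi_0)\mid\xi_s=\eta],\qquad g_s(\eta)=E[g(\xi_T)\mid\xi_s=\eta].$$
Both are in $\mathcal K$ by Lemma 3.1(i). Under the tilted law, $\xi_s$ has law $f_sg_s\nu_{\alpha e^{-s}}$. The process is Markov, and jumps from $\eta+x$ to $\eta$ at rate $(\eta(x)+1)g_s(\eta)/g_s(\eta+x)$.

For bounded $\varphi$, let $\varphi_s(\xi_s)$ be the tilted conditional expectation of $\varphi(\xi_T)$ given $\xi_s$. It is a bounded martingale. Its variance $V(s)$ grows by the expected sum of its squared jumps. By (3.2) and Lemma 3.2, for almost every $s$,
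$$V'(s)=\sum_x\alpha_xe^{-s}\int f_s(\eta+x)g_s(\eta)(\nabla_x\varphi_s)^2\,d\nu_{\alpha e^{-s}}\ge V(s).$$
Thus $V(0)\le qV(T)$, which is the claim. $\square$

**4. Decay of correlations.** Fix a renewal intensity. For a grid $t_1<\dots<t_n$, let $K(i,j)$ be the probability, given $t_i\in\Sigma$, that the next grid point in $\Sigma$ is $t_j$. It is also the probability, given $t_j\in\Sigma$, that the previous one is $t_i$.

Call a pair of positive functions $(A,B)$ on $\mathbb R$ *admissible* if $A$ is nonincreasing, $B$ is nondecreasing, and on every grid
$$\sum_iA(t_i)K(i,j)\le A(t_j),\qquad\sum_jK(i,j)B(t_j)\le B(t_i).\tag{4.1}$$

LEMMA 4.1. *Let $(A,B)$ be admissible, $W$ a constraint, and $a<b$. Under $E^W$,*
$$\operatorname{corr}(\mathcal F_a,\mathcal G_b)^2\le\frac{A(b)}{A(a)}\,\frac{B(a)}{B(b)}.$$

PROOF. *Step 1: an auxiliary system.* Fix a grid containing $a$ and $b$. Write $A_i=A(t_i)$ and $B_i=B(t_i)$. The sites are a symbol $o$ and the pairs $(i,j)$ with $K(i,j)>0$. Put
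$$\alpha_{r,r'}(i,j)=\rho K(i,j)\frac{A_iB_j}{A_rB_{r'}}.$$
At stage $r$ the configuration $\omega_r$ is product Poisson, with mean $\rho$ at $o$ and means $\alpha_{r,r}(i,j)$ for $i<r<j$. Four Poisson steps lead to stage $r+1$.

1. Each particle at $o$ moves to $(r,j)$ with probability $K(r,j)B_j/B_r$, and otherwise dies. This is possible by (4.1). The means become $\alpha_{r,r}(i,j)$ for $i\le r<j$.
2. Each particle is kept with probability $B_r/B_{r+1}$. The means become $\alpha_{r,r+1}$.
3. Poisson particles are added so that the means become $\alpha_{r+1,r+1}$. In reversed time this is a thinning with parameter $A_{r+1}/A_r$.
4. The particles at the sites $(i,r+1)$ move to $o$. Their mean number is at most $\rho$ by (4.1). Poisson particles are added at $o$ to bring it to $\rho$.

A particle at $o$ at stage $i$ is next at $o$ at stage $j$ with probability
$$K(i,j)\frac{B_j}{B_i}\prod_{r=i}^{j-1}\frac{B_r}{B_{r+1}}=K(i,j).$$
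For each particle that visits $o$, record the set of stages at which it is there. These sets form a Poisson process. Those containing $i_1<\dots<i_p$ have mass $\rho\prod_lU(i_l,i_{l+1})$, where $U=\sum_{j\ge1}K^j$. The same holds for the traces of the sets $\Sigma$ on the grid, by the renewal property. By inclusion–exclusion, the two Poisson processes have the same law.

*Step 2: a soft constraint.* Let $\ell$ be the ceiling of $W$, and let $0<\varepsilon<1$. Tilt the auxiliary system by
$$\prod_rv_r(\omega_r(o)),\qquad v_r(n)=\varepsilon^{(n-\ell(t_r))^+}.$$
The successive configurations still form a Markov chain. Consider any one step $\xi\to\xi'$. Its law is the original one tilted by $f(\xi)g(\xi')$, where $f$ and $g$ are the conditional expectations of the earlier and the later factors. Lemma 3.1 shows that $g\in\mathcal K$. Applied to the reversed steps, it shows that $f\in\mathcal K$.

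By Lemma 3.3, the maximal correlation across a step of type 2 is at most $(B_r/B_{r+1})^{1/2}$. Across a step of type 3 it is at most $(A_{r+1}/A_r)^{1/2}$.

Maximal correlation is the norm of a conditional expectation on centered functions, so it is submultiplicative along a Markov chain. Take the chain made of the unlabeled particle histories up to time $a$, then the successive configurations from $a$ to $b$, then the unlabeled histories from $b$ on. The product telescopes, and gives the required bound for the tilted grid system.

*Step 3: the limit.* Take bounded variables, measurable for $\mathcal F_a$ and $\mathcal G_b$, which depend on the traces on a fixed finite set. Apply Step 2 on grids that contain this set and the endpoints of the intervals defining $W$. Let $\varepsilon\to0$, and then let the grids increase to a dense set. The tilt converges to $W$ by right continuity, so the covariance bound passes to the limit. Such variables are dense in the two $L^2$ spaces. $\square$

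PROOF OF PROPOSITION 1.7. Let $\psi\ge0$ be bounded and nondecreasing, and put $B_\psi(r)=E\psi(r+\sigma)$. This function is nondecreasing. Start a walk from $0$ at time $r$, and let $T\ge r$ be a stopping time at which, if finite, the walk is at $0$. By the strong Markov property,
$$E[B_\psi(T);T<\infty]=E[\psi(\sup\Sigma);T<\infty]\le B_\psi(r).\tag{4.2}$$
Take $\psi=\mathbf 1_{[b,\infty)}$, and argue in the same way in reversed time. It follows that
$$A(r)=P(\sigma\ge r-a),\qquad B(r)=P(\sigma\ge b-r)$$
form an admissible pair for $Q$. By Lemmas 4.1 and A.1, under every constraint,
$$\operatorname{corr}(\mathcal F_a,\mathcal G_b)\le P(\sigma\ge b-a)\le Cm(b-a).\tag{4.3}$$
This also holds trivially for $a\ge b$. $\square$

**5. Hitting times.** Let $\chi=\mathbf 1\{N\le L\text{ on }[0,t]\}=\mathbf 1\{\tau>t\}$.

5.1. *Functions of the whole configuration.*

LEMMA 5.1. *Under $E^\chi$, we have $|\operatorname{Cov}(f(\eta_0),g(\eta_t))|\le M[f]_*[g]\,m(t)$.*

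PROOF. Fix envelopes $\hat f$ and $\hat g$. Let $\Gamma^0$ consist of the trajectories that avoid $0$ during $[0,t]$. It is independent of the others and unaffected by the conditioning. Let $\xi$ and $\zeta$ be its configurations at times $0$ and $t$. The law of $\zeta$ dominates $\hat\mu_\rho$, so $\|\hat g(\zeta)\|_2\le\|\hat g\|_{L^2(\hat\mu_\rho)}$. The dual bound holds for $\hat f(\xi)$.

Let $\mathcal H$ be generated by $\Gamma^0$ and the sets $\Sigma\cap[0,t]$. Given $\mathcal H$, the initial and final positions of the other trajectories are all independent. If the last visit in $[0,t]$ ends at $t-u$ with $u>0$, the final position $X$ is that of an excursion at age $u$, conditioned to be unfinished. If $u=0$, then $X=0$. In both cases $Eh(X)\le C\bar k(u)$.

For $j\ge0$, add to $\zeta$ the final positions of the trajectories with $u<j$. Let $G_j$ be the conditional expectation, given $\mathcal H$, of $g$ at this configuration. Then $G_0=g(\zeta)$, and $G_j=E[g(\eta_t)\mid\mathcal H]$ for $j>t$. For fixed $\Gamma^0$, the difference $G_{j+1}-G_j$ is $\mathcal G_{t-j-1}$-measurable. Moreover,
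$$|G_{j+1}-G_j|\le C\hat g(\zeta)\,\bar k(j)\,n_j,$$
where $n_j$ counts the sets meeting $[t-j-1,t-j]$. By FKG, $E^\chi n_j^2\le2\rho+4\rho^2$.

Decompose $E[f(\eta_0)\mid\mathcal H]$ in the same way, using first visits. By (4.3) and two applications of (A.1),
$$|\operatorname{Cov}(f(\eta_0),g(\eta_t)\mid\Gamma^0)|\le M\hat f(\xi)\hat g(\zeta)\sum_{i,j\ge0}\bar k(i)\bar k(j)m(t-i-j-2)\le M\hat f(\xi)\hat g(\zeta)\,m(t).$$
The expectation of the right side is bounded by the Cauchy–Schwarz inequality.

It remains to bound the covariance of $E^\chi[f(\eta_0)\mid\Gamma^0]$ and $E^\chi[g(\eta_t)\mid\Gamma^0]$. Adding $\gamma$ to $\Gamma^0$ changes them by at most $h^*(\gamma_0)\hat f(\xi)$ and $h(\gamma_t)\hat g(\zeta)$. The integral of $h^*(\gamma_0)h(\gamma_t)$ against the intensity of $\Gamma^0$ is the mass of the trajectories with a finite excursion covering $[0,t]$. This mass is $\rho\int_t^\infty\bar k\le Mm(t)$. Now apply (2.1). $\square$

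5.2. *Proof of Proposition* 1.1. For $s,s'\in[0,1]$, take $f(\eta)=P_\eta^*(\tau>s)$ and $g(\eta)=P_\eta(\tau>s')$. As observed in [3], an added particle matters only if it reaches $0$. Hence $f\in\mathcal D_1^*$ and $g\in\mathcal D_1$, and both have envelope $1$.

Under $E^\chi$, the means of $f(\eta_0)$, $g(\eta_t)$ and their product are $Z(t+s)/Z(t)$, $Z(t+s')/Z(t)$ and $Z(t+s+s')/Z(t)$. All three are at least $e^{-4\rho}$ by FKG. Lemma 5.1 gives
$$|\log Z(t+s+s')-\log Z(t+s)-\log Z(t+s')+\log Z(t)|\le Mm(t).$$
Note that $\sum_{n\ge0}m(t+n)\le Cm(t)$ for $t\ge0$. Summing once, $\log Z(t+s)-\log Z(t)$ converges with error at most $Mm(t)$. By (1.1) its limit is $-\lambda s$. Summing again, $\log Z(t)+\lambda t$ converges to a finite limit $\log c$, with error at most $Mm(t)$. Since this quantity is nonpositive, we may exponentiate. $\square$

5.3. *Proof of Propositions* 1.2 *and* 1.4. We have
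$$\int g\,dT_t(f\nu_\rho)-\int g\,dT_t(\nu_\rho)=\frac{\operatorname{Cov}(f(\eta_0),g(\eta_t))}{E^\chi f(\eta_0)},$$
with the covariance under $E^\chi$. The denominator is at least $1$ by FKG. This proves (1.2) for $t'=t$.

Now take $f=u_s^*=P^*_\cdot(\tau>s)/Z(s)$ with $s\le1$. Then $[f]_*\le e^{2\rho}$ and $T_t(f\nu_\rho)=T_{t+s}(\nu_\rho)$. Summing these bounds proves (1.2) for all $t'\geq t$, since $[f]_*\ge1$ for every density $f$. By FKG the measures $T_t(\nu_\rho)$ are dominated by $\nu_\rho$, so they are tight. Taking $g$ bounded and local shows that they converge weakly.

Let $d\ge4$. We first check that
$$\|g\|_{L^4(\nu_\rho)}+[g]\le M_K\int g\,d\nu_\rho\qquad(g\in\mathcal D_K).\tag{5.1}$$
Suppose a nonzero function of one Poisson variable satisfies $(1-\varepsilon)\varphi(n)\le\varphi(n+1)\le\varphi(n)$, with $\varphi\ge0$ and $\varepsilon\le1$. Then $\varphi/E\varphi-1$ is centered and bounded by $M\varepsilon(n+1)$. Hence $\|\varphi\|_4\le(1+M\varepsilon^2)\|\varphi\|_1$.

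Apply this, one coordinate after another, to the conditional expectation $g_\Lambda$ of $g$ given a finite box $\Lambda$. Then let $\Lambda\uparrow\mathbb Z^d$. Since $\sum_i h(i)^2<\infty$, this gives the $L^4$ bound. The function $Kg$ is an envelope of $g$, and $\|d\hat\mu_\rho/d\nu_\rho\|_2^2=\exp(\rho\sum_i h^*(i)^2)$ is finite. The Cauchy–Schwarz inequality completes (5.1).

By the dual of (5.1), the densities $u_t^*\in\mathcal D_1^*$ are bounded in $L^4(\nu_\rho)$. For each $\Lambda$, $(u_t^*)_\Lambda$ converges pointwise, and hence in $L^2$. Applying (2.1) outside $\Lambda$ gives
$$\|u_t^*-(u_t^*)_\Lambda\|_2^2\le\rho\sum_{i\notin\Lambda}h^*(i)^2\,\|u_t^*\|_2^2 .$$
For large $\Lambda$ this is small uniformly in $t$. So $u_t^*$ converges in $L^2$, and likewise $u_t$. Then
$$\int uu^*d\nu_\rho=\lim_{t\to\infty}\frac{Z(2t)}{Z(t)^2}=\frac1c .$$
Finally, (1.3) follows from (1.2) and (5.1) by letting $t'\to\infty$. $\square$

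**6. The second term.** Assume $d\ge3$. We show that, to leading order, the two ends of $[0,t]$ interact through a single long excursion.

Fix $R\ge0$ and $L'\in\{0,L\}$. Put
$$F=\mathbf 1\{N\le L'\text{ on }[-R-1,-R]\},\qquad G=\mathbf 1\{N\le L'\text{ on }[t+R,t+R+1]\},$$
$$\Delta(t)=\log E[\chi FG]-\log E[\chi F]-\log E[\chi G]+\log E[\chi].$$

6.1. *Blocking probabilities.* Let $W$ be a constraint, and let $V$ be a constraint on an interval of length at most one. Suppose $X$ is $\mathcal F_a$-measurable and this interval lies in $[a+r,\infty)$, or the same with time reversed. By (4.3), and since $E^WV\ge EV\ge e^{-2\rho}$,
$$|E^{WV}X-E^WX|\le C\,m(r)\,(E^WX^2)^{1/2}\,(1/EV-1)^{1/2}.\tag{6.1}$$

Let $\Sigma_s^-$ and $\Sigma_s^+$ be the visit sets of additional backward and forward walks started from $0$ at time $s$. For a constraint $W$ with ceiling $\ell$, define
$$b_s^\pm(W)=P\big(N_u\ge\ell(u)\text{ for some }u\in\Sigma_s^\pm\ \big|\ N\big).$$
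The variable $b_s^-(W)$ is $\mathcal F_s$-measurable, and $b_s^+(W)$ is $\mathcal G_s$-measurable. For $V\in\{1,F\}$, the variable $b^-_s(\chi V)$ does not depend on $t$ once $t>s^+$. By (6.1), the limit
$$b_V(s)=\lim_{t\to\infty}E^{\chi V}[b_s^-(\chi V)]\tag{6.2}$$
exists, and the error is at most $Mm(t-s)$. Set
$$\delta=b_F-b_1,\qquad I=\int e^{\beta s}\delta(s)\,ds,\qquad\pi_L=P\Big(\max_{[0,1]}N\ge L\Big).$$

We split $\delta=\delta_1+\delta_2$, where
$$\delta_1(s)=\lim_{t\to\infty}E^{\chi F}[b_s^-(\chi F)-b_s^-(\chi)],\qquad\delta_2(s)=\lim_{t\to\infty}(E^{\chi F}-E^\chi)[b_s^-(\chi)].$$
Here $\delta_1=0$ on $(-\infty,-R-1)$ and $\delta_2=0$ on $(-\infty,0)$. We claim that
$$0\le\delta_1(s)\le P(\sigma\ge s+R),\qquad|\delta_2(s)|\le C\big(\pi_L(1/EF-1)\big)^{1/2}m(s+R).\tag{6.3}$$
The first bound holds because the backward walk must visit $0$ before time $-R$.

For the second, split $b_s^-(\chi)$ according to the smallest $j$ for which a blocking time $u$ lies in $[s-j-1,s-j]$. The $j$th term is $\mathcal G_{s-j-1}$-measurable. It is at most $P(\sigma\ge j)$, and it vanishes unless $N$ reaches $L$ in that interval. By FKG its $L^2$ norm under $E^\chi$ is at most $Cm(j)\sqrt{\pi_L}$. Now apply (6.1), and use $\sum_{j\ge0}m(j)m(r-j)\le Cm(r)$, which holds for $d\ge3$. This proves (6.3). In particular, the integral $I$ converges absolutely.

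6.2. *Cutting long excursions.*

LEMMA 6.1. *As $t\to\infty$, $\Delta(t)/k(t)\to\rho I^2$.*

PROOF. Let $t$ be large, $a=t/5$ and $b=4t/5$. Call $\Sigma$ *long* if it avoids $[a,b]$ and has points on both sides of it. Under $Q$, the long sets are the unions of independent sets $\Sigma_s^-$ and $\Sigma_{s'}^+$, where $(s,s')$ has intensity
$$\rho\,k(s'-s)\,\mathbf 1\{s<a,\ s'>b\}\,ds\,ds'.$$
Their total mass is $O(\varepsilon_t)$, where $\varepsilon_t=e^{-3\beta t/5}$.

For $\theta\in[0,1]$, define $Q_\theta$ by removing the fraction $1-\theta$ of the intensity of long sets, and adding $1-\theta$ times the intensities of their left parts and of their right parts. Thus $Q_1=Q$. Given $s\in\Sigma$, the cut depends on and affects at most one side of $s$. Hence $Q_\theta$ is a renewal intensity. Its grid kernels are at most those of $Q$, so (4.3) holds for it too. Let $\Delta_\theta(t)$ be the corresponding quantity.

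*Step 1: $\Delta_0(t)=o(m(t))$.* Put
$$B_0(r)=P(\sigma\ge t-r),\qquad\psi(u)=B_0(u\wedge b)\mathbf 1\{u\ge a\},\qquad B_1(r)=E\psi(r+\sigma).$$
Let $B=B_0\wedge B_1$ on $(-\infty,a)$ and $B=B_0$ on $[a,\infty)$. This function is positive and nondecreasing. Since $B_1\ge B_0$ on $[a,b]$, we have $B=B_0\wedge B_1$ on all of $(-\infty,b]$.

We check (4.1) for $B$ under $Q_0$. From a time $r\ge a$ it follows from (4.2). From $r<a$, let $T'$ be the next grid visit, and let $T$ be the minimum of $T'$ and the first visit in $[a,\infty)$. The cut walk reaches $T'$ only if $T\le b$. By (4.2) for $B_0$, applied at time $T$ when $T<T'$, the sum in (4.1) is at most $E[B(T);T\le b]$. By (4.2) again, this is at most both $B_0(r)$ and $B_1(r)$.

So $B$ and $A(r)=P(\sigma\ge r)$ are admissible for $Q_0$. By Lemma A.1,
$$B(0)\le E\psi(\sigma)\le C\int_a^bm(u)m(t-u)\,du+Cm(b)m(a)\le Ct^{1-d}e^{-\beta t}.$$
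Lemma 4.1 gives $\operatorname{corr}(\mathcal F_0,\mathcal G_t)\le Ct^{(2-d)/4}m(t)$ under the constraint $\chi$. The conditional means of $F$ and $G$ are at least $e^{-2\rho}$, and Step 1 follows.

*Step 2: the derivative in $\theta$.* Let $W=\chi VV'$, with $V\in\{1,F\}$ and $V'\in\{1,G\}$. Adding a set multiplies $W$ by the indicator that this set is not blocked. A long set is unblocked exactly when both its parts are. Hence (2.2) gives
$$\frac d{d\theta}\log E_\theta W=\rho\iint_{s<a,\ s'>b}k(s'-s)\,E_\theta^W[b_s^-(W)b_{s'}^+(W)]\,ds\,ds'.\tag{6.4}$$
We simplify the last expectation in three stages. Each costs $O(\varepsilon_t)$, uniformly in $s$, $s'$ and $\theta$.

- By (4.3), it may be replaced by the product of the two means.
- In each mean we may set $\theta=1$. Indeed, adding a set changes $W$ and $Wb^\pm$ by at most $W$. By (2.2), the derivative of the mean is bounded by a constant times the mass of the long sets.
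- By (6.1) and (6.2), the first mean may be replaced by $b_V(s)$. By reflection, the second may be replaced by $b_{V'}(t-s')$, where $b_G:=b_F$.

After integration in (6.4), the error is $O(\varepsilon_t^2)=o(m(t))$. Take the alternating sum over $V$ and $V'$, integrate in $\theta$, and use Step 1:
$$\Delta(t)=\rho\iint_{s,u<t/5}k(t-s-u)\,\delta(s)\delta(u)\,ds\,du+o(m(t)).\tag{6.5}$$
By Lemma A.1(ii), $k(t-s-u)/k(t)$ tends to $e^{\beta(s+u)}$, and is at most $Ce^{\beta(s+u)}$ on this domain. Dominated convergence concludes the proof. $\square$

6.3. *Proof of Proposition* 1.5. (i) Take $R=0$ and $L'=L$. Let $e(t)=\log(e^{\lambda t}Z(t)/c)$. Then $\Delta(t)=e(t+2)-2e(t+1)+e(t)$. Since $e(t)=O(m(t))$,
$$e(t)=\sum_{n\ge0}(n+1)\Delta(t+n).\tag{6.6}$$
Lemma 6.1 now gives the expansion, with
$$\kappa=\frac{c\,\rho\,I^2}{(1-e^{-\beta})^2}\ \lim_{t\to\infty}\frac{k(t)}{m(t)}.\tag{6.7}$$

If $L=0$, the blocking probabilities are deterministic. Then $\delta_2=0$ and $\delta_1=1$ on $(-1,0)$, so $I>0$.

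Suppose next that $x=2\rho/(L+1)\le1/2$. If $N$ reaches $L+1$ in $[0,1]$, there are at least $L+1$ sets meeting $[0,1]$ such that $N$ still reaches $L$ after any one of them is removed. Mecke's formula gives $\pi_{L+1}\le x\pi_L$. Since $EF=1-\pi_{L+1}$, (6.3) yields $|\delta_2(s)|\le C\sqrt x\,\pi_L\,m(s)$.

Let $X$ be the indicator that $N$ reaches $L$ in $[-1,-1/2]$. Then $\pi_L/2\le EX\le\pi_L$. Impose the constraint $\chi F$ one unit interval at a time, using (6.1) and FKG. This gives
$$E^{\chi F}X\ge\pi_L(1/2-C\sqrt x).$$
For $-1/2<s<0$, the backward walk stays at $0$ until time $-1$ with probability at least $e^{-1}$. So $\delta_1(s)\ge e^{-1}\pi_L(1/2-C\sqrt x)$ on this interval. Since $\delta_1\ge0$ everywhere, $I\ge\pi_L(C^{-1}-C\sqrt x)$. This is positive when $x$ is below a constant that depends only on $p$.

(ii) Take $L'=0$. Then $\delta_1=1$ on $(-R-1,-R)$, and (6.3) gives
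$$I\ge e^{-\beta R}\big(e^{-\beta}-M(1+R)^{1-d/2}\big).$$
Fix $R>0$ so large that $I>0$. Let $\varepsilon_i\le h(i)$ be the probability that the walk from $i$ visits $0$ during $[R,R+1]$, and let $\varepsilon_i^*$ be its dual. Put
$$\alpha_i=\rho(1-\varepsilon_i^*),\qquad g(\eta)=\prod_i(1-\varepsilon_i)^{\eta(i)}.$$
Then $g\in\mathcal D_1$ and $g(\eta_t)=E[G\mid\eta_t]$. The measure $\nu_\alpha$ is the law of $\eta_0$ given $\{F=1\}$, and its density is bounded and in $\mathcal D_1^*$. By the Markov property,
$$\int g\,dT_t(\nu_\alpha)-\int g\,dT_t(\nu_\rho)=(e^{\Delta(t)}-1)\int g\,dT_t(\nu_\rho).$$
The last integral converges by (1.2), and it is at least $e^{-2\rho}$ by FKG. Lemma 6.1 concludes the proof. $\square$

## APPENDIX

LEMMA A.1. (i) *For $t\ge0$, $p_t(0,0)\asymp m(t)$. The density of $\sigma$ at $t$, $P(\sigma\ge t)$ and $\bar k(t)$ are at most $Cm(t)$. For all real $t$,*
$$\sum_{j\ge0}\bar k(j)\,m(t-j)\le Cm(t).\tag{A.1}$$

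(ii) *If $d\ge3$, then $k(t)/m(t)$ has a positive finite limit.*

(iii) *The sum $\sum_ih(i)^2=\sum_ih^*(i)^2$ is finite if and only if $d\ge4$.*

PROOF. (i) By irreducibility, $\Phi$ has a minimizer $z_0$. The walk with jump rates $p(0,i)e^{z_0\cdot i}$ is centered and has total rate $1-\beta$. Its kernel $\tilde p_t$ satisfies $p_t(0,0)=e^{-\beta t}\tilde p_t(0,0)$. By the local limit theorem, $t^{d/2}\tilde p_t(x,y)$ is uniformly bounded, and converges to a positive constant independent of $x,y$. Hence $p_t(0,0)\asymp m(t)$.

The density of $\sigma$ is $(1-\bar k(0))p_t(0,0)$, and $\bar k(t)\le P(\sigma\ge t)$. Decomposing at the last departure before $t$ gives
$$\int_0^t\bar k(u)\,p_{t-u}(0,0)\,du\le P(\sigma\ge t).$$
Since $\bar k$ is decreasing, this bounds the terms $1\le j\le t$ in (A.1). The other terms are bounded using $\bar k\le Cm$.

(ii) We have
$$k(t)=\sum_{x,y}p(0,x)\,P_x(\gamma_t=y,\text{ no visit to }0\text{ by time }t)\,p(y,0).$$
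This equals $e^{-\beta t}$ times the same finite sum for the centered walk. Consider the bridge of that walk from $x$ to $y$ in time $t$. By the local limit theorem, it visits $0$ during $[T,t-T]$ with probability $O(T^{1-d/2})$, uniformly in $t\ge2T$. For fixed $T$, its two end pieces converge in total variation to independent forward and backward walks. So its probability of avoiding $0$ tends to the product of two escape probabilities. The resulting sum is positive by transience.

(iii) The function $h$ is a multiple of the Green function, and $h^*(i)=h(-i)$. Let $\hat p$ be the characteristic function of a jump, and $v\ne0$ the drift. By Plancherel's formula for the resolvent and monotone convergence, the sum is finite exactly when $\int_{[-\pi,\pi]^d}|1-\hat p(\theta)|^{-2}d\theta<\infty$. Here
$$|1-\hat p(\theta)|^2\asymp(v\cdot\theta)^2+|\theta|^4 .$$
For $d=1$ the integral diverges. For $d\ge2$, integrating first in the direction of $v$ leaves the integral of $|\theta'|^{-2}$ near the origin of $\mathbb R^{d-1}$. This is finite if and only if $d\ge4$. $\square$
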